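# Higher topological Hochschild homology beyond height one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Stonek's computation of the higher topological Hochschild homology of $KU$ to higher chromatic heights. For a connected space $X$, the $E_\infty$-algebra $X\otimes TMF$ depends only on the integral homology of $X$. The same holds, after $p$-completion, for Lubin–Tate theories of every height. For these rings $S^n\otimes R$ is free on $\Sigma^nTAQ(R)$ when $n\ge3$, and this bound is sharp above height one. We also compute the ring $THH_*(R)$ for a class of Landweber exact spectra containing all Lubin–Tate and $E_3$ Johnson–Wilson theories. This disproves a splitting conjecture of Ausoni and Richter.

## 1. Introduction

A *ring* is an $E_\infty$-ring unless the context says otherwise. We write $\wedge$ for the smash product and $X\otimes R$ for the tensor of a ring with a space. Spaces are pointed, so $X\otimes R$ is an augmented $R$-algebra, and $S^1\otimes R=THH(R)$. The free commutative $R$-algebra functor is $F_R$. A *monomorphism* of spaces is an equivalence onto a union of components.

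### Previous results

Stonek [St], refining work of McClure and Staffeldt [MS], proved that $TAQ(KU)\simeq KU_{\mathbb Q}$ and that, for $n\geq 1$,
$$S^n\otimes KU\simeq F_{KU}(\Sigma^nKU_{\mathbb Q}),\qquad T^n\otimes KU\simeq\Big(\bigvee_{i=1}^n (S^i)^{\vee\binom ni}\Big)\otimes KU .$$
He asked which rings $R$ are *stable*, meaning that $X\otimes R$ depends only on $\Sigma X$. Not all rings are [DT].

Rasekh, Stonek and Valenzuela [RSV] computed $X\otimes KU$ for all connected $X$. Lindenstrauss and Richter [LR] proved that $KU$ and $KO$ are stable. Stability is also known for free algebras, Thom spectra of infinite loop maps and Hopf algebra spectra [LR, Sc, RSV, HKLRZ].

For periodic theories of finite height greater than one, the best results I know concern the circle. Ausoni and Richter [AR] computed $K(i)_*THH(E(n))$ at odd primes, assuming an $E_3$-structure. They conjectured a splitting of $THH(E(n))$ and stated it as a theorem for $n=2$. Agarwal [Ag] described $THH$ of height two Lubin–Tate theory by a chain of cofiber sequences, leaving the extensions and the higher heights open.

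### New results

An *elliptic ring* is a ring $\Gamma(\mathcal U,\mathcal O^{top})$, where $\mathcal U\to\mathcal M_{ell}$ is an affine étale morphism to the moduli stack of smooth elliptic curves and $\mathcal U\neq\emptyset$. Examples are $TMF$, $TMF_0(N)$, $TMF_1(N)$ and $TMF(N)$. A *Lubin–Tate ring* is the Morava $E$-theory of a formal group of finite height $h$ over a perfect field $k$ of characteristic $p$.

**Theorem A.** *Let $R$ be an elliptic ring. There is a colimit-preserving functor $\Phi$ from $D(\mathbb Z)_{\ge1}$ to augmented $R$-algebras, with an equivalence*
$$X\otimes R\simeq\Phi\big(\widetilde C_*(X;\mathbb Z)\big)$$
*natural in the connected space $X$. For a Lubin–Tate ring $R$ of any height, the same holds for $(X\otimes R)^\wedge_p$ in $p$-complete $R$-algebras.*

In particular $TMF$ is stable, with no primes inverted, and every Lubin–Tate ring is $p$-adically stable.

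**Theorem B.** *Let $R$ be an elliptic or Lubin–Tate ring.*

1. *For every prime $p$ and every $p$-complete ring $A$, each component of $\mathrm{Map}_{\rm CAlg}(R,A)$ is a $2$-type with torsion-free $\pi_2$.*
2. *$TAQ(R)$ is rational, and $S^n\otimes R\simeq F_R(\Sigma^nTAQ(R))$ for all $n\ge3$. No completion is needed.*
3. *If $R$ is elliptic or $h\geq2$, there is no such equivalence of $R$-algebras for $n=1$ or $n=2$.*

**Corollary C.** *Let $R$ be elliptic and $X$ connected, and put $H_n=H_n(X;\mathbb Z)$. Then*
$$X\otimes R\simeq\Phi(H_1[1])\wedge_R\Phi\big((H_2/\mathrm{torsion})[2]\big)\wedge_RF_R\Big(\bigoplus_{n\ge3}H_n(X;\mathbb Q)\otimes_{\mathbb Q}\Sigma^nTAQ(R)\Big).$$
*In particular,*
$$T^n\otimes R\simeq THH(R)^{\wedge_Rn}\wedge_R(S^2\otimes R)^{\wedge_R\binom n2}\wedge_RF_R\Big(\bigoplus_{i=3}^n\Sigma^iTAQ(R)^{\oplus\binom ni}\Big).$$
*For Lubin–Tate rings both formulas hold after $p$-completion, and the last factor can then be omitted.*

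Since $\pi_*TMF_{\mathbb Q}=\mathbb Q[c_4,c_6,\Delta^{-1}]$, the ring $TMF_{\mathbb Q}$ is a localization of a free rational ring. So Theorem B gives $TAQ(TMF)\simeq\Sigma^8TMF_{\mathbb Q}\vee\Sigma^{12}TMF_{\mathbb Q}$.

It remains to describe the two exceptional spheres. Call an $E_3$-ring $R$ *Landweber regular* if $R_*$ is even and Noetherian, its formal group law is Landweber exact, and the rings
$$C_0=R_*\otimes\mathbb Q,\qquad C_{p,t}=v_t^{-1}R_*/(p,v_1,\dots,v_{t-1})\quad(p\text{ prime},\ t\ge1)$$
are regular or zero. This class contains:

- $KU$ and all Lubin–Tate rings;
- all $E_3$-forms of $E(n)$, which exist by [HW];
- $TMF[1/6]$, and $\mathcal O^{top}(V)$ for every affine scheme $V$ étale over $\mathcal M_{ell}$, because the Hasse invariant has simple zeros.

Write the logarithm of the formal group law as $x+\sum_{i\geq 1} m_ix^{i+1}$. Let
$$L\subset\Omega^1_{C_0/\mathbb Q}$$
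be the graded $R_*$-submodule spanned by the $dm_i$ and the $dr$ for $r\in R_*$.

**Theorem D.** *Let $R$ be Landweber regular.*

1. *$L$ is flat over $R_*$, and $L\otimes_{R_*}C_{p,t}\cong\Omega^1_{C_{p,t}/\mathbb F_p[v_t^{\pm1}]}$.*
2. *$THH_*(R)\cong\Lambda_{R_*}(\Sigma L)$ as $R_*$-algebras. Equivalently, $THH_*(R)$ is the subring of the de Rham algebra $\Omega^*_{C_0/\mathbb Q}$ generated by $R_*$, $dR_*$ and the $dm_i$, where $d$ has degree one.*
3. *If $R$ is $E_\infty$, then $\pi_*(S^2\otimes R)$ has an exhaustive increasing filtration whose associated graded is the divided power algebra $\Gamma_{R_*}(\Sigma^2L)$. In particular it is even and flat.*

For $KU$ we have $m_i=u^i/(i+1)$, so $L=\mathbb Q[u^{\pm1}]\,du$. Together with Lemma 4.3, this recovers Stonek's equivalence $THH(KU)\simeq F_{KU}(\Sigma KU_{\mathbb Q})$. For a general elliptic ring, Theorem D applies étale locally, by (4.2) below.

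**Corollary E.** *For $n\ge2$ and any $E_3$-form of $E(n)$, no suspension of $L_1E(n)$ is a retract of $THH(E(n))$ or of the cofiber of its unit.*

So the splittings in [AR, Theorem 5.4 and Conjecture 5.7] do not hold. The gap in the argument for $n=2$ is identified in §5.

The idea behind Theorem A comes from Serre–Tate coordinates [Ka]. An elliptic curve or $p$-divisible group is an extension of a discrete object by its formal group, and an orientation rigidifies the formal group. The automorphisms of an extension that fix both ends form a strictly commutative group.

## 2. Results used from spectral algebraic geometry

For a ring $A$ put $a=\tau_{\ge0}A$. For a connective ring $B$ put $B^{red}=(\pi_0B)_{red}$. If $A$ is $p$-complete, let $\mathcal N_A$ be the ∞-category of truncated connective $a$-algebras in which $p$ is nilpotent. Then $a\simeq\lim_{B\in\mathcal N_A}B$ [SAG, §8.1.2]. Large functor categories are formed in a larger universe.

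**(F1) Functors of points** [EC1, §1.5; EC2, §§1.6, 2.0]. Strict elliptic curves, formal groups and $p$-divisible groups over $A$ form full subcategories of the functors from connective $a$-algebras to $D(\mathbb Z)_{\ge0}$. For such a functor put $G[p^k]=\mathrm{Map}(\mathbb Z/p^k,G(-))$.

If $G$ is $p$-divisible, then $G[p^k]$ is corepresented by a finite flat $a$-algebra and $\Omega^\infty G=\operatorname{colim}_kG[p^k]$. Every element of $\pi_0G(B)$ becomes divisible by $p$ over a finite faithfully flat extension of $B$.

**(F2) Formal parts** [EC2, §§2.0–2.2, 3.2, 7.1, 7.4]. The formal completion of an elliptic curve $G$ is
$$\widehat G(B)=\tau_{\ge0}\operatorname{fib}\big(G(B)\to G(B^{red})\big).$$
Let $A$ be $p$-complete. Restriction of formal groups to $\mathcal N_A$ is fully faithful. The identity component $\widehat G$ of a $p$-divisible group $G$ is the formal group given on $\mathcal N_A$ by the same formula. Moreover $\mathrm{Aut}(G)\simeq\lim_{B\in\mathcal N_A}\mathrm{Aut}(G_B)$. An elliptic curve $E$ and its $p$-divisible group $E[p^\infty]$ have the same formal group.

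**(F3) Orientations** [EC2, §§4.1, 4.3]. The orientations of $\widehat G$ form a union of components of $\Omega^2\widehat G(a)$. An orientation forces $A$ to be complex periodic, and is the same as an equivalence of $\widehat G$ with the Quillen formal group of $A$. Hence the group of oriented automorphisms is
$$\mathrm{Aut}^{or}(G)\simeq\operatorname{fib}\big(\mathrm{Aut}(G)\to\mathrm{Aut}(\widehat G)\big).$$
The $B$-points of the Quillen formal group form a union of components of $\mathrm{Map}_{{\rm CAlg}_a}(\tau_{\ge0}A^{\mathbb CP^\infty},B)$.

**(F4) Moduli** [EC1, §2.4; EC2, §§7.2–7.3; MM]. Strict elliptic curves are classified by a spectral Deligne–Mumford stack with truncation $\mathcal M_{ell}$, so its diagonal is affine. Oriented elliptic curves are classified by $\mathcal M^{or}=(\mathcal M_{ell},\mathcal O^{top})$. For an elliptic ring $R$, put $\mathcal U^{or}=(\mathcal U,\mathcal O^{top})$. By Mathew and Meier, global sections give a symmetric monoidal equivalence $\mathrm{QCoh}(\mathcal U^{or})\simeq\mathrm{Mod}_R$.

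**(F5) Serre–Tate theorem** [EC1, Theorem 7.0.1]. Along a square-zero extension of connective rings in which $p$ is nilpotent, lifting a strict elliptic curve is equivalent to lifting its $p$-divisible group.

**(F6) Deformation rings** [EC2, §§3.1, 3.4, 6.0]. Let $G_0$ be a $p$-divisible group over a Noetherian $\mathbb F_p$-algebra $R_0$ with finite Frobenius. Assume $G_0$ is *nonstationary*: every nonzero derivation from $R_0$ to a residue field induces a nontrivial first-order deformation.

Then $G_0$ has a universal deformation over a connective Noetherian ring $U(G_0)$, which is complete along the kernel of a surjection $\pi_0U(G_0)\to R_0$. For every complete adic connective ring $B$,
$$\mathrm{Map}^{cont}(U(G_0),B)\simeq\operatorname*{colim}_I\ \mathrm{BT}(B)\times_{\mathrm{BT}(\pi_0B/I)}\mathrm{Hom}(R_0,\pi_0B/I).\tag{2.1}$$
Here $\mathrm{BT}$ is the space of $p$-divisible groups, and $I$ runs over the finitely generated ideals of definition.

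If $G_k$ is connected, of dimension one and height $h$, over a perfect field $k$, then $\pi_0U(G_k)=W(k)[[u_1,\dots,u_{h-1}]]$. The Lubin–Tate ring is the $U(G_k)$-algebra classifying orientations of the identity component of the universal deformation.

## 3. Automorphisms of oriented groups

**Lemma 3.1.** *Let $G$ be a $p$-divisible group over $A$. The space $\mathrm{End}(G)$ is unchanged by restricting $G$ to any full subcategory containing the finite flat $a$-algebras. If $A$ is $p$-complete, then $\mathrm{Aut}(G)\simeq\mathrm{Aut}(G|_{\mathcal N_A})$.*

*Proof.* Objects of $D(\mathbb Z)_{\ge0}$ are product-preserving presheaves of spaces on finitely generated free abelian groups. So $\mathrm{End}(G)$ is an end of the spaces $\mathrm{Map}((\Omega^\infty G)^m,(\Omega^\infty G)^n)$. Each $(\Omega^\infty G)^m$ is a colimit of functors corepresented by finite flat algebras. Yoneda's lemma gives the first claim.

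For $B\in\mathcal N_A$, every finite flat $B$-algebra lies in $\mathcal N_B=(\mathcal N_A)_{B/}$. The first claim and (F2) now give
$$\mathrm{Aut}(G|_{\mathcal N_A})\simeq\lim_B\mathrm{Aut}(G_B|_{\mathcal N_B})\simeq\lim_B\mathrm{Aut}(G_B)\simeq\mathrm{Aut}(G).\qquad\square$$

**Lemma 3.2.** *An automorphism of a classical elliptic curve over a commutative ring is the identity if it is the identity on the formal group of every fiber.*

*Proof.* On each fiber it is the identity on the completed local ring at the origin, hence on the function field. The automorphism scheme is unramified over the base, so its identity section is an open immersion. The locus where the automorphism is the identity is therefore an open subscheme containing every point. $\square$

Consider pairs $(A,G)$ of either of two kinds:

- **(ell)** $A$ is any ring and $G$ is an oriented elliptic curve;
- **(BT)** $A$ is $p$-complete and $G$ is a $p$-divisible group with an orientation of $\widehat G$.

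Morphisms of pairs are given by base change. Let $\mathrm{Aut}^{or}_1(G)\subset\mathrm{Aut}^{or}(G)$ be the union of the components that act trivially on $G_{\pi_0A}$. In case (ell), $\mathrm{Aut}^{or}_1(G)=\mathrm{Aut}^{or}(G)$ by (F3) and Lemma 3.2.

**Proposition 3.3.** *In either case there is a functor $(A,G)\mapsto\mathcal H(G)\in D(\mathbb Z)_{\ge0}$ and a natural monomorphism of $E_1$-groups*
$$\mathrm{Aut}^{or}_1(G)\to\Omega^\infty\mathcal H(G).$$

*Proof.* Let $\mathcal T$ be the category of all connective $a$-algebras in case (ell), and $\mathcal N_A$ in case (BT). Work in the $\mathbb Z$-linear stable ∞-category $\mathcal D=\mathrm{Fun}(\mathcal T,D(\mathbb Z))$. By (F1), (F2) and Lemma 3.1, both $\mathrm{Aut}(G)$ and $\mathrm{Aut}(\widehat G)$ can be computed in $\mathcal D$.

Since $B^{red}$ is discrete, so is $G(B^{red})$. Let $Q(B)$ be the image of $\pi_0G(B)\to G(B^{red})$. By (F2) there is a cofiber sequence in $\mathcal D$
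$$\xi:\qquad\widehat G\longrightarrow G\xrightarrow{\ q\ }Q .$$
Let $\delta\colon Q\to\Sigma\widehat G$ be its boundary map, and put $\mathcal H(G)=\tau_{\ge0}\mathrm{RHom}_{\mathcal D}(Q,\widehat G)$.

The forgetful map $\mathrm{Aut}(\xi)=\mathrm{Aut}(q)\to\mathrm{Aut}(G)$ is an equivalence. Indeed, $Q$ is discrete and $q$ is surjective on $\pi_0$, so $\mathrm{Map}(Q,Q)\to\mathrm{Map}(G,Q)$ is an injection of discrete spaces. Hence the forgetful map is a monomorphism. It has a section because $\xi$ is functorial in $G$.

Cofiber sequences with prescribed ends $\widehat G$ and $Q$ are classified by $\mathrm{Map}(Q,\Sigma\widehat G)$. Taking loops at $\xi$ gives an equivalence of $E_1$-groups
$$\operatorname{fib}\big(\mathrm{Aut}(G)\to\mathrm{Aut}(\widehat G)\times\mathrm{Aut}(Q)\big)\simeq\Omega_\delta\,\mathrm{Map}(Q,\Sigma\widehat G).$$
Translation by $-\delta$ is a pointed equivalence from $(\mathrm{Map}(Q,\Sigma\widehat G),\delta)$ to $(\mathrm{Map}(Q,\Sigma\widehat G),0)$. It identifies the right side with $\Omega^\infty\mathcal H(G)$ as an $E_1$-group.

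By (F3), the left side is the fiber of $\mathrm{Aut}^{or}(G)\to\mathrm{Aut}(Q)$. Since $\mathrm{Aut}(Q)$ is discrete, this fiber is a union of components of $\mathrm{Aut}^{or}(G)$. It contains $\mathrm{Aut}_1^{or}(G)$, because each $B^{red}$ is a $\pi_0A$-algebra.

Finally, base change acts on $\mathcal D$ by restriction of functors. Restriction is exact and $\mathbb Z$-linear, and it preserves $\xi$, which is defined objectwise. So $\delta$ is a section of the diagram $(A,G)\mapsto\mathrm{Map}(Q,\Sigma\widehat G)$. Every step above, including the translation, is therefore coherently natural. $\square$

We next show that these groups are truncated over $p$-complete rings. The cochain computation in the following proof is well known; compare [BHLS].

**Lemma 3.4.** *Let $\widehat G$ be an oriented formal group over a $p$-complete ring $A$. Then $\Omega\widehat G[p^k](a)$ and $\Omega^2\widehat G(a)$ are discrete.*

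*Proof.* Periodicity gives $A\wedge_a\tau_{\ge0}M\simeq M$ for every $A$-module $M$. So by (F3), the underlying space of $\widehat G(a)$ is a union of components of $\mathrm{Map}_{{\rm CAlg}_A}(A^{\mathbb CP^\infty},A)$. The Gysin sequence gives $A\wedge_{A^{\mathbb CP^\infty}}A\simeq A^{S^1}$. Thus
$$\Omega\widehat G(a)\simeq\mathrm{Map}_{{\rm CAlg}_A}(A^{S^1},A),$$
and multiplication by $p^k$ is induced by the degree $p^k$ covering $Y_k\to S^1$. It follows that $\Omega\widehat G[p^k](a)$ is the space of $A$-algebra maps from $P_k=A\wedge_{A^{S^1}}A^{Y_k}$ to $A$.

We claim that restriction to the fiber, $P_k\to A^{\mathbb Z/p^k}$, is a $p$-adic equivalence. All spaces involved are finite, so this map is obtained by smashing $A$ with the corresponding map for the sphere spectrum $\mathbb S$. For $\mathbb S$ the source is bounded below, since its bar filtration has layers $\Sigma^s(\Sigma^{-1}\mathbb S)^{\wedge s}\wedge\mathbb S^{Y_k}$. It therefore suffices to check the claim after smashing with $\mathbb F_p$. The map becomes
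$$\mathbb F_p\wedge_{\mathbb F_p^{S^1}}N^{h\mathbb Z}\to N,\qquad N=\mathbb F_p^{\mathbb Z/p^k}.$$
Both sides are exact in the representation $N$, and the map is an equivalence for the trivial representation. Our $N$ is unipotent, so the claim follows.

Since $A^{\mathbb Z/p^k}$ is étale over $A$, the space $\Omega\widehat G[p^k](a)$ is discrete.

Evaluation at the base point, $\operatorname{colim}_kA^{Y_k}\to A$, has fiber $\Sigma^{-1}A[1/p]$. So $\operatorname{colim}_kP_k\to A\wedge_{A^{S^1}}A$ is a $p$-adic equivalence. Hence $\Omega^2\widehat G(a)\simeq\lim_k\Omega\widehat G[p^k](a)$ is discrete. $\square$

**Proposition 3.5.** *Let $(A,G)$ be of either kind, with $A$ $p$-complete. Then $\Omega\,\mathrm{Aut}^{or}(G)$ is a discrete torsion-free group.*

*Proof.* By (F3) and Lemma 3.4, the space of orientations is discrete. So $\mathrm{Aut}^{or}(G)\to\mathrm{Aut}(G)$ is a monomorphism, and it suffices to treat $\Omega\,\mathrm{Aut}(G)$.

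*Case (BT).* On $\mathcal N_A$, the map $\widehat G\to G$ is a monomorphism of underlying spaces. Hence $\Omega\widehat G[p^k]\simeq\Omega G[p^k]$ there. Both functors are corepresentable on connective $a$-algebras, by (F3) and (F1). Since $a\simeq\lim_{\mathcal N_A}B$, their values on $a$ agree. By Lemma 3.4, each $G[p^k](a)$ is $1$-truncated, and hence so is $G(a)$.

A finite flat $a$-algebra $b$ is the connective cover of the $p$-complete ring $b\wedge_aA$. So $G(b)$ is also $1$-truncated. By Lemma 3.1 we may restrict to such algebras $b$. The objectwise t-structure then gives
$$\Omega\,\mathrm{Aut}(G)\simeq\mathrm{Map}(\Sigma G,G)\simeq\mathrm{Hom}(\pi_0G,\pi_1G),$$
the discrete group of natural homomorphisms.

This group is a $\mathbb Z_{(p)}$-module. Suppose that $pf=0$, and let $x\in\pi_0G(b)$. Choose a finite faithfully flat $b\to b'$ over which $x$ is divisible by $p$. Then $f(x)$ maps to zero in $\pi_1G(b')$. Each $\Omega G[p^k]$ satisfies flat descent and has discrete values on finite flat algebras, so $\pi_1G(b)\to\pi_1G(b')$ is injective. Therefore $f=0$.

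*Case (ell).* For $B\in\mathcal N_A$ consider the map $\mathrm{Aut}(G_B)\to\mathrm{Aut}(G_B[p^\infty])$. Applying (F5) along the finite Postnikov tower of $B$ shows that it is a pullback of the corresponding map for $\pi_0B$. That map is injective by Lemma 3.2. So the map for $B$ is a monomorphism.

Now pass to the limit over $B$. The source is corepresentable by (F4), and the limit of the target is given by (F2). We find that $\mathrm{Aut}(G)\to\mathrm{Aut}(G[p^\infty])$ is a monomorphism, and case (BT) applies. $\square$

## 4. Tensors with spaces

For an $R$-algebra $A$, let $\mathcal G_R(A)$ be the loop group of $\mathrm{Map}_{\rm CAlg}(R,A)$ at the structure map. The functor $\mathcal G_R$ preserves limits. For connected $X$, the universal property of the tensor gives
$$\mathrm{Map}_{{\rm CAlg}_R}(X\otimes R,A)\simeq\mathrm{Map}_*(X,B\mathcal G_R(A)).\tag{4.1}$$

**Lemma 4.1.** *Let $R=\Gamma(\mathcal U,\mathcal O^{top})$ be elliptic, and let $x\in\mathcal U^{or}(A)$ have underlying oriented curve $E$. Then $\mathcal G_R(A)\simeq\mathrm{Aut}^{or}(E)$, naturally in $(A,x)$.*

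*Proof.* (Compare [Gr].) The morphism $x$ is affine, so (F4) gives
$$\operatorname{Spec}A\times_{\mathcal U^{or}}\operatorname{Spec}A\simeq\operatorname{Spec}(A\wedge_RA).$$
Taking lifts of the diagonal of $\operatorname{Spec}A$ shows that $\Omega_x\mathcal U^{or}(A)\to\mathcal G_R(A)$ is an equivalence.

By étaleness,
$$\mathcal U^{or}(A)\simeq\mathcal M^{or}(A)\times_{\mathcal M_{ell}(\pi_0A)}\mathcal U(\pi_0A).$$
The map $\mathcal U\to\mathcal M_{ell}$ is injective on automorphism groups. The map $\mathrm{Aut}^{or}(E)\to\mathrm{Aut}(E_{\pi_0A})$ is trivial by Lemma 3.2. So $\Omega_x\mathcal U^{or}(A)\simeq\mathrm{Aut}^{or}(E)$. $\square$

For an affine scheme $V$ étale over $\mathcal U$, put $R_V=\mathcal O^{top}(V)$. The lemma shows that $\mathcal G_{R_V}\simeq\mathcal G_R$ on $R_V$-algebras. By (4.1), for connected $X$,
$$R_V\wedge_R(X\otimes R)\simeq X\otimes R_V.\tag{4.2}$$
For any $R$-algebra $A$, the ring $A_V=A\wedge_RR_V$ carries a point of $\mathcal U^{or}$, functorially in $A$ and $V$. By (F4),
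$$A\simeq\lim_VA_V.\tag{4.3}$$

**Lemma 4.2.** *Let $R$ be a Lubin–Tate ring with its oriented $p$-divisible group $G$. For $p$-complete $R$-algebras $A$ there is a natural monomorphism of $E_1$-groups $\mathcal G_R(A)\to\mathrm{Aut}^{or}_1(G_A)$.*

*Proof.* Put $U=U(G_k)$. Its defining universal property concerns only maps that are continuous for the maximal ideal. We first obtain a universal property for the $p$-adic topology.

Let $R_0=\pi_0U/p=k[[u_1,\dots,u_{h-1}]]$, and let $G_0$ be the universal deformation restricted to $R_0$. This ring has finite Frobenius, and $\Omega^1_{R_0/\mathbb F_p}$ is free on the $du_i$. The first-order deformation induced by a derivation is classified by the composite of that derivation with the Kodaira–Spencer map
$$\omega_{G_0}\otimes\omega_{G_0^\vee}\to\Omega^1_{R_0/\mathbb F_p};$$
see [Il]. This map is surjective at the closed point by universality, hence surjective by Nakayama's lemma. So $G_0$ is nonstationary.

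Let $U'=U(G_0)$. It is Noetherian and complete along an ideal with quotient $R_0$, so it is complete local with residue field $k$. Let $B$ be any complete local Noetherian connective ring with residue field $k$. The colimit in (2.1) has terminal index $I=\mathfrak m_B$. Passing to maps over $k$ gives
$$\mathrm{Map}_{/k}(U',B)\simeq\mathrm{BT}(B)\times_{\mathrm{BT}(k)}\{G_k\}\simeq\mathrm{Map}_{/k}(U,B).$$
Thus $U'\simeq U$, compatibly with the universal deformations. The two maps to $R_0$ agree, since both classify $G_0$. So (2.1) holds for $U$ with its $p$-adic topology and this choice of $R_0$.

Every map $U\to a$ is $p$-adically continuous. By (2.1), each fiber of
$$\mathrm{Map}(U,A)=\mathrm{Map}(U,a)\to\mathrm{BT}(a)$$
is a filtered colimit of fibers of maps from a set to a $1$-groupoid. These fibers are therefore discrete.

By (F6), the map from $\mathrm{Map}(R,A)$ to the space of oriented $p$-divisible groups over $A$ is a pullback of this map. It too has discrete fibers, so it induces a monomorphism on loop groups. The image acts trivially on $G_{\pi_0A}$, because $\mathrm{Map}(U,\pi_0A)$ is discrete. $\square$

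### Proof of Theorem A

We first construct a functor $\mathcal A$ to $D(\mathbb Z)_{\ge0}$ with a natural equivalence of $E_1$-groups $\mathcal G_R\simeq\Omega^\infty\mathcal A$.

Given a natural monomorphism of $E_1$-groups $\mathcal G\to\Omega^\infty\mathcal H$, the functor $\mathcal A=\mathcal H\times_{\pi_0\mathcal H}\pi_0\mathcal G$ satisfies $\Omega^\infty\mathcal A\simeq\mathcal G$. In the Lubin–Tate case, Lemma 4.2 and Proposition 3.3 thus give $\mathcal A$ on all $p$-complete $R$-algebras.

In the elliptic case, Lemma 4.1 and Proposition 3.3 give such a functor $\mathcal A'$ on rings equipped with a point of $\mathcal U^{or}$. For an arbitrary $R$-algebra $A$, put $\mathcal A(A)=\tau_{\ge0}\lim_V\mathcal A'(A_V)$. By (4.3),
$$\Omega^\infty\mathcal A(A)\simeq\lim_V\mathcal G_R(A_V)\simeq\mathcal G_R(A).$$

From now on, complete all algebras at $p$ in the Lubin–Tate case. Delooping gives $B\mathcal G_R\simeq\Omega^\infty\Sigma\mathcal A$, so (4.1) becomes
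$$\mathrm{Map}_{{\rm CAlg}_R}(X\otimes R,A)\simeq\mathrm{Map}_{D(\mathbb Z)}(\widetilde C_*X,\Sigma\mathcal A(A)).\tag{4.4}$$

Consider the objects $C\in D(\mathbb Z)_{\ge1}$ for which $A\mapsto\mathrm{Map}(C,\Sigma\mathcal A(A))$ is corepresentable. They are closed under colimits. They include $\mathbb Z[1]$, by (4.4) for $X=S^1$. So they exhaust $D(\mathbb Z)_{\ge1}$.

Let $\Phi(C)$ be the corepresenting algebra, augmented by $\Phi(C)\to\Phi(0)=R$. By Yoneda's lemma, $\Phi$ is a colimit-preserving functor, and (4.4) gives $X\otimes R\simeq\Phi(\widetilde C_*X)$. $\square$

The next lemma uses the standard rational Hochschild–Kostant–Rosenberg argument.

**Lemma 4.3.** *Let $R$ be any ring and $n\ge1$. If $R\to S^n\otimes R$ has rational cofiber, then $S^n\otimes R\simeq F_R(\Sigma^nTAQ(R)_{\mathbb Q})$ as augmented $R$-algebras.*

*Proof.* An augmented $R$-algebra $B$ with rational augmentation ideal is the pullback $R\times_{R_{\mathbb Q}}B_{\mathbb Q}$. Both sides have this property, so it suffices to compare their rationalizations as augmented algebras.

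Spheres are rationally formal. So for an $R_{\mathbb Q}$-algebra $A$, the ring $A^{S^n}$ is naturally the trivial square-zero extension $A\oplus\Sigma^{-n}A$. This gives natural pointed equivalences
$$\mathrm{Map}_{{\rm CAlg}_R}(S^n\otimes R,A)\simeq\mathrm{Map}_{{\rm CAlg}_{/A}}(R,A^{S^n})\simeq\mathrm{Map}_{{\rm Mod}_R}(\Sigma^nTAQ(R),A).$$
Yoneda's lemma finishes the proof. $\square$

### Proof of Theorem B(1) and (2)

Part (1) says that $\Omega\mathcal G_R(A)$ is discrete and torsion-free for every $p$-complete $R$-algebra $A$.

For a Lubin–Tate ring this follows from Lemma 4.2 and Proposition 3.5. At primes other than the residue characteristic, $A=0$ and there is nothing to prove.

For an elliptic ring, (4.3) gives $A\simeq\lim_V(A_V)^\wedge_p$. By Lemma 4.1 and Proposition 3.5, $\Omega\mathcal G_R(A)$ is a limit of discrete torsion-free groups. It is therefore discrete and torsion-free.

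For (2), let $M$ be a $p$-complete $R$-module. The space $\mathrm{Map}_{{\rm Mod}_R}(TAQ(R),\Sigma^3M)$ is a fiber of
$$\mathrm{Map}(R,R^\wedge_p\oplus\Sigma^3M)\to\mathrm{Map}(R,R_p^\wedge),$$
so it is $2$-truncated by (1). Looping three times shows that $\mathrm{Map}_{{\rm Mod}_R}(TAQ(R),M)$ is contractible. Thus $TAQ(R)^\wedge_p=0$ for every $p$, and $TAQ(R)$ is rational.

For $n\ge3$, part (1) shows that $\mathrm{Map}_{{\rm CAlg}_R}(S^n\otimes R,A)$ is contractible for every $p$-complete $R$-algebra $A$. So $R\to S^n\otimes R$ is a $p$-adic equivalence for every $p$, and Lemma 4.3 applies. $\square$

### Proof of Corollary C

Let $\ell$ be a prime and $M=S^2\cup_\ell e^3$. The space $\mathrm{Map}_{{\rm CAlg}_R}(M\otimes R,A)$ is the fiber of multiplication by $\ell$ on $\Omega\mathcal G_R(A)$. It is contractible for $p$-complete $A$ by Theorem B(1). It is contractible for rational $A$ because then $A^M\simeq A$. So $R\to M\otimes R$ is an equivalence rationally and at every prime. Hence $\Phi(\mathbb Z/\ell[2])\simeq R$.

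If $C'\to C\to C''$ is a cofiber sequence in $D(\mathbb Z)_{\geq 1}$ with $\Phi(C')\simeq R$, then $\Phi(C)\simeq\Phi(C'')$. Using extensions, filtered colimits and suspensions, we get $\Phi(T[n])\simeq R$ for every torsion group $T$ and every $n\ge2$. In particular, $\Phi(H_2[2])\simeq\Phi((H_2/\mathrm{torsion})[2])$.

For $n\ge3$, choose a free subgroup $P_n\subset H_n$ with torsion quotient. The cofiber sequence
$$(H_n/P_n)[n-1]\to P_n[n]\to H_n[n]$$
gives $\Phi(H_n[n])\simeq\Phi(P_n[n])$. By Theorem B(2), this is $F_R(H_n(X;\mathbb Q)\otimes_{\mathbb Q}\Sigma^nTAQ(R))$.

Finally, $\widetilde C_*X\simeq\bigoplus_nH_n[n]$, and $\Phi$ takes direct sums to smash products over $R$. The Lubin–Tate case is identical, and there the free algebra on a rational module completes to $R$. $\square$

## 5. The circle and the two-sphere

The étaleness argument in Step 1 is parallel to [AR, §3], where it is credited to Goerss. Differentials of logarithm coefficients appear in Rognes's description of $THH(MU)$ and $THH(BP)$ [Ro].

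### Proof of Theorem D

By Landweber exactness,
$$W=\pi_*(R\wedge R)\cong R_*\otimes_{MU_*}MU_*MU\otimes_{MU_*}R_*$$
is flat over $R_*$ through the left unit. Let $I$ be the kernel of the multiplication $W\to R_*$. Using the algebraic cotangent complex, put
$$\mathcal L=\mathbb L_{W/R_*}\otimes^{\mathbf L}_WR_*.$$
This is a connective complex with $H_0\mathcal L=I/I^2$.

**Step 1: restriction to the height strata.** Let $C=C_{p,t}$ and $K=\mathbb F_p[v_t^{\pm1}]$. The ring $C$ is flat over the graded field $K$.

A strict isomorphism of formal group laws preserves the ideal $(p,\dots,v_{t-1})$, and preserves $v_t$ modulo that ideal. So $C\otimes_{R_*}W$ is the $C\otimes_KC$-algebra classifying strict isomorphisms between the two induced formal group laws. Both have height exactly $t$.

By Lazard's theorem [Go, §5], the algebra classifying all isomorphisms between them is ind-étale. The leading coefficient $c$ of an isomorphism satisfies $c^{p^t-1}=1$, so the condition $c=1$ is open and closed. Thus $C\otimes_{R_*}W$ is ind-étale over $C\otimes_KC$. Flat base change gives
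$$\mathcal L\otimes^{\mathbf L}_{R_*}C\simeq\mathbb L_{(C\otimes_KC)/C}\otimes^{\mathbf L}_{C\otimes_KC}C\simeq\mathbb L_{C/K}.\tag{5.1}$$

Since $C$ is regular, Popescu's theorem makes it a filtered colimit of smooth $\mathbb F_p$-algebras. So $\mathbb L_{C/\mathbb F_p}$ is the flat module $\Omega^1_{C/\mathbb F_p}$ in degree zero. The Euler derivation $r\mapsto(|r|/2)\,r$ sends $v_t$ to the unit $(p^t-1)v_t$. Hence $C\,dv_t\to\Omega^1_{C/\mathbb F_p}$ is split injective. Its cofiber $\mathbb L_{C/K}$ is therefore a flat module in degree zero.

Similarly, $W\otimes\mathbb Q=C_0\otimes_{\mathbb Q}C_0$. So $\mathcal L\otimes\mathbb Q$ is the flat $C_0$-module $\Omega^1_{C_0/\mathbb Q}$ in degree zero.

**Step 2: flatness.** For each $p$, the ideals $(p,\dots,v_{t-1})$ eventually stabilize. By Landweber exactness they stabilize at the unit ideal. So every residue field $\kappa(\mathfrak p)$ of the ungraded ring $R_*$ is an algebra over $C_0$ or over some $C_{p,t}$.

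Call an $R_*$-module $M$ *good* if $H_i(\mathcal L\otimes^{\mathbf L}M)=0$ for all $i>0$. Good modules are closed under extensions and filtered colimits. Every $\kappa(\mathfrak p)$ is good, by Step 1.

Suppose that $\mathfrak p$ is maximal among the primes for which $R_*/\mathfrak p$ is not good. The module $\kappa(\mathfrak p)/(R_*/\mathfrak p)$ is a filtered colimit of finite extensions of modules $R_*/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$, so it is good. The long exact sequence then shows that $R_*/\mathfrak p$ is good, a contradiction.

Hence every module is good. This means that $\mathcal L\simeq I/I^2$ and that $I/I^2$ is flat.

**Step 3: identification with $L$.** The ring $R_*$ is torsion-free. So the flat module $I/I^2$ embeds in its rationalization $\Omega^1_{C_0/\mathbb Q}$.

The ideal $I$ is generated by the elements $\eta_R(r)-\eta_L(r)$ and the coefficients $b_i$ of the universal strict isomorphism $b(x)=x+\sum b_ix^{i+1}$. The first generators map to $dr$. For the others, reduce the identity $(\eta_L\log)(x)=(\eta_R\log)(b(x))$ modulo $I^2\otimes\mathbb Q$. This gives
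$$\sum_i dm_i\,x^{i+1}=-\log'(x)\sum_ib_ix^{i+1}.$$
Since $\log'(x)$ is a unit of $R_*[[x]]$, the $b_i$ and the $dm_i$ span the same $R_*$-module. So $I/I^2=L$. Together with (5.1), this proves (1).

**Step 4: the circle.** Transitivity for $R_*\to W\to R_*$ gives $\mathbb L_{R_*/W}\simeq L[1]$. Quillen's theorem [Qu, Theorem 6.13] says that if the cotangent complex of a surjection with kernel $I$ is $(I/I^2)[1]$, with $I/I^2$ flat, then its Tor algebra is exterior on $I/I^2$. Thus
$$\mathrm{Tor}^W_s(R_*,R_*)\cong\Lambda^s_{R_*}L .$$

The cyclic bar construction on $R$ is a simplicial $E_2$-ring. Its skeleton spectral sequence is therefore multiplicative, and it converges strongly to the graded commutative ring $THH_*(R)$.

By flatness, $\pi_*R^{\wedge(s+1)}\cong W^{\otimes_{R_*}s}$, and the face maps are those of the bar construction of the augmented $R_*$-algebra $W$. So $E^2_{s,*}=\Lambda^sL$. This algebra is generated in filtrations $0$ and $1$, so the spectral sequence collapses.

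The filtration quotients are flat, so $THH_*(R)$ is torsion-free. In particular, its odd elements square to zero. The odd part of filtration $1$ maps isomorphically to $\Sigma L$. We obtain an algebra map $\Lambda(\Sigma L)\to THH_*(R)$. It is an isomorphism on associated graded modules, hence an isomorphism. Each flat module $\Lambda^sL$ embeds in its rationalization $\Omega^s_{C_0/\mathbb Q}$. This proves (2).

**Step 5: the two-sphere.** We have $S^2\otimes R\simeq R\wedge_{THH(R)}R$. The Künneth spectral sequence has
$$E^2=\mathrm{Tor}^{\Lambda(\Sigma L)}(R_*,R_*)\cong\Gamma_{R_*}(\Sigma^2L).$$
This natural isomorphism is standard for finite free $L$, and it extends to flat $L$ by filtered colimits. The $E^2$-term is concentrated in even total degrees, so the spectral sequence collapses. This proves (3). $\square$

### Proof of Theorem B(3)

Since $TAQ(R)$ is rational, it suffices to show that the units of $S^1\otimes R$ and $S^2\otimes R$ do not have rational cofibers.

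In the elliptic case, (4.2) lets us replace $R$ by $R_V$ for a nonempty affine $V$. Choose a prime $p$ with $V_{\mathbb F_p}\neq\emptyset$, and put $h=2$. In both cases $C_{p,1}\neq0$. By Theorem D(1), $L\otimes C_{p,1}$ is projective of rank $h-1>0$. So $L/p\ne0$.

By Theorem D, for $n=1,2$ the homotopy of the cofiber contains $\Sigma^nL$ with torsion-free quotient. It is therefore not $p$-divisible. $\square$

### Proof of Corollary E

Put $E=E(n)$. By Theorem D, both $THH(E)$ and the cofiber of its unit have torsion-free homotopy groups. On the other hand,
$$L_1E\simeq E[p^{-1}]\times_{E[(pv_1)^{-1}]}E[v_1^{-1}].$$
Its odd homotopy is $\Sigma^{-1}E_*/(p^\infty,v_1^\infty)$, which is a nonzero torsion group for $n\ge2$. $\square$

**Remark.** Ausoni and Richter construct a cofiber sequence $\Sigma^{2p-1}L_1E(2)\to\overline{THH}(E(2))\to Z$ with $Z$ rational. To split it, they show that the boundary map $Z\to\Sigma^{2p}L_1E(2)$ becomes null on both legs of the chromatic fracture square. This shows only that the boundary map comes from a map $Z\to\Sigma^{2p-1}L_0L_{K(1)}E(2)$, and Corollary E shows that it is nonzero. Their cofiber sequence and their computation of $K(i)_*THH(E(n))$ are unaffected. The latter agrees with Theorem D(1), which gives $L$ rank $n-i$ on the height $i$ stratum.

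## References

- [Ag] S. Agarwal, *THH of the Morava E-theory spectrum $E_2$*, arXiv:2307.15135.
- [AR] C. Ausoni, B. Richter, *Towards topological Hochschild homology of Johnson–Wilson spectra*, Algebr. Geom. Topol. 20 (2020), 375–393. Numbering and proofs are cited from arXiv:1807.02438.
- [BHLS] R. Burklund, J. Hahn, I. Levy, T. Schlank, *K-theoretic counterexamples to Ravenel's telescope conjecture*, preprint, 2023.
- [DT] B. Dundas, A. Tenti, *Higher Hochschild homology is not a stable invariant*, Math. Z. 290 (2018).
- [EC1] J. Lurie, *Elliptic Cohomology I: Spectral Abelian Varieties*, 2018.
- [EC2] J. Lurie, *Elliptic Cohomology II: Orientations*, 2018.
- [Go] P. Goerss, *Quasi-coherent sheaves on the moduli stack of formal groups*, preprint, 2008.
- [Gr] R. Gregoric, *Even periodization of spectral stacks*, arXiv:2504.16410.
- [HKLRZ] A. Hedenlund, S. Klanderman, A. Lindenstrauss, B. Richter, F. Zou, *Loday constructions on twisted products and on tori*, arXiv:2002.00715.
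- [HW] J. Hahn, D. Wilson, *Redshift and multiplication for truncated Brown–Peterson spectra*, Ann. of Math. 196 (2022).
- [Il] L. Illusie, *Déformations de groupes de Barsotti–Tate*, Astérisque 127 (1985).
- [Ka] N. Katz, *Serre–Tate local moduli*, in Lecture Notes in Math. 868 (1981).
- [LR] A. Lindenstrauss, B. Richter, *Stability of Loday constructions*, arXiv:1905.05619.
- [MM] A. Mathew, L. Meier, *Affineness and chromatic homotopy theory*, J. Topol. 8 (2015).
- [MS] J. McClure, R. Staffeldt, *On the topological Hochschild homology of bu, I*, Amer. J. Math. 115 (1993).
- [Qu] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17 (1970).
- [Ro] J. Rognes, *The circle action on topological Hochschild homology of complex cobordism and the Brown–Peterson spectrum*, J. Topol. 13 (2020).
- [RSV] N. Rasekh, B. Stonek, G. Valenzuela, *Thom spectra, higher THH and tensors in ∞-categories*, arXiv:1911.04345.
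- [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
- [Sc] C. Schlichtkrull, *Higher topological Hochschild homology of Thom spectra*, J. Topol. 4 (2011).
- [St] B. Stonek, *Higher topological Hochschild homology of periodic complex K-theory*, arXiv preprint, January 2018.
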